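\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\parskip=\medskipamount

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{uproperty}[theorem]{Universal property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rd}[1]{\lfloor #1\rfloor_S}
\newcommand{\pt}{\mathrm{pretr}}
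\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\OSpec}{OSpec}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{The Classification of Orlov Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Orlov spectrum of a triangulated category is the set of generation times
of its strong generators. We prove that a non-empty set of non-negative
integers is an Orlov spectrum if and only if it satisfies an explicit rounding
inequality. Every such set is realized by the perfect modules over a
differential graded algebra, over any field. This gives restrictions on gaps
which hold in all triangulated categories, as well as spectra with infinitely
many gaps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
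\tableofcontents

\section{Introduction}

This paper determines which sets of integers are the Orlov spectra of
triangulated categories. The answer is an arithmetic condition on the set. For
example, $\{1,3,7,15,31\}$ is an Orlov spectrum and $\{1,3,7,15,31,63\}$ is
not. The set of all sufficiently large primes is an Orlov spectrum, but no
infinite geometric progression is one.

\subsection{Generation times and their gaps}

An object $G$ of a triangulated category $\cT$ is a \emph{strong generator}
when, for some $t$, every object can be built from $G$ using finite sums,
shifts, summands and at most $t$ cones. The least such $t$ is the
\emph{generation time} of $G$. Strong generators were introduced by A.~Bondal
and M.~Van den Bergh \cite{BV}. R.~Rouquier studied the smallest generation
time, now called the \emph{Rouquier dimension} of $\cT$ \cite{Ro}. In
\cite{Or}, D.~Orlov proposed to study the set of all generation times:
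$$\OSpec(\cT)\subset\ZZ_{\geq 0}.$$
He showed that the derived category of a smooth affine curve has spectrum
$\{1\}$ and that the projective line has spectrum $\{1,2\}$. He then asked
whether the spectrum of a quasi-projective scheme is bounded and whether it is
an interval \cite[Questions 12, 13]{Or}.

M.~Ballard, D.~Favero and L.~Katzarkov made a systematic study of the
\emph{gaps} in Orlov spectra, and proposed to use them in rationality problems
\cite{BFK}. They found the spectrum $\{1,2,3,4\}$ for an elliptic curve and
$\{0,\ldots,n-1\}$ for a quiver of type $A_n$. They also showed that gaps
occur: the singularity category of type $A_{n-1}$ has spectrum
\begin{equation}\label{bfkeq}
O_b=\{\lceil b/m\rceil-1 : m\geq 1\}\quad\text{where}\quad b=\lfloor n/2\rfloor.
\end{equation}
L.~Katzarkov and G.~Kerr expressed generation times as lengths of filtrations
\cite{KK}, and D.~Murphy bounded the spectra of completed discrete cluster
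categories \cite{Mu}. Recently S.~Ma, Y.~Tu and S.~Yang proved that the
spectrum is unbounded for smooth projective varieties of dimension at least
two and for smooth projective curves of genus at least two \cite{MTY}.

Few spectra are known completely, because a computation has to account for
every generator. The examples show that a spectrum can be infinite and that it
can have gaps. They leave open what else can happen.

\begin{question}\label{mainq}
Which sets of integers are the Orlov spectra of triangulated categories?
\end{question}

We give a complete answer to Question \ref{mainq}. The restrictions that we
find apply to derived categories of schemes. The categories that we construct
are not claimed to be smooth or proper, so we do not determine which spectra
come from geometry.

\subsection{Summary of main results}

Let $S$ be a non-empty set of positive integers with least element $a$. Write
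$\rd{x}$ for the largest element of $S$ which is at most $x$, with $\rd{x}=0$
when $x<a$. We call $S$ \emph{admissible} when
\begin{equation}\label{admeq}
\rd{m_j\rd{\cdots\rd{m_2\rd{m_1a}}\cdots}}\;\geq\;\rd{m_1m_2\cdots m_j}
\end{equation}
for every finite sequence $m_1,\ldots,m_j$ of positive integers.

\begin{theorem}\label{mainthm}
Let $k$ be a field and let $O\subset\ZZ_{\geq 0}$ be non-empty. The following
are equivalent.
\begin{enumerate}
\item $O$ is the Orlov spectrum of a non-zero triangulated category.
\item The set $O+1=\{t+1 : t\in O\}$ is admissible.
\item $O=\OSpec(\Perf(A))$ for a dg algebra $A$ over $k$ with $H^*(A)\neq 0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{maincor}
Orlov spectra have the following properties.
\begin{enumerate}
\item Consecutive elements $t<t'$ of a spectrum satisfy $t'\leq 2t+1$. Every
  subset of $\{d,\ldots,2d+1\}$ which contains $d$ is a spectrum.
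\item The spectra which contain $0$ are $\ZZ_{\geq 0}$ and the non-empty
  finite unions of the sets $O_b$ in Equation \eqref{bfkeq}.
\item If $\{t_1<t_2<\cdots\}$ is an infinite spectrum then
$$\lim_{n\to\infty}\frac{t_{n+1}}{t_n}=1\quad\text{and}\quad
\liminf_{n\to\infty}\frac{t_{n+1}-t_n}{t_n/\log t_n}=0.$$
\item If $t_1<t_2<\cdots$ are positive integers with
  $t_{n+1}-t_n=O(t_n/(\log t_n)^{1+\gamma})$ for some $\gamma>0$, then
  $\{t_n : n\geq N\}$ is a spectrum for every sufficiently large $N$.
\item For each $d\geq 1$ there are continuum many spectra with least element
  $d$.
\end{enumerate}
\end{corollary}

Section \ref{algsec} reviews levels and describes how to adjoin a tower of
distinguished triangles freely to a dg category. This operation forces one
chosen object to be built from another in a prescribed number of steps.

Section \ref{admsec} proves that every Orlov spectrum satisfies condition (2)
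of Theorem \ref{mainthm}. A dg category $\cA(S)$ is then associated to each
admissible set $S$ by adjoining towers infinitely many times. Upper bounds for
generation times in $\cA(S)$ hold by construction.

The lower bounds come from Section \ref{compsec}. There a universal property
is used to compare the categories under construction to infinite dimensional
representations of quivers of type $A$. The outcome is Theorem \ref{freethm},
which shows that adjoining towers changes no level below an explicit
threshold.

Section \ref{specsec} combines the two bounds to compute the generation time
of every object of $\cA(S)$, and this completes the proof of Theorem
\ref{mainthm}. Corollary \ref{maincor} is proved in Section \ref{gapsec}. The
facts about dg categories which we quote are stated in Section \ref{appsec}.

\section{Algebraic constructions}\label{algsec}

This section begins with the formal properties of levels. Towers are then
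introduced as a chain level record of an upper bound for a level. All dg
categories are $\ZZ$-graded and linear over a fixed field $k$. We write
$\Ho(\cA)=H^0(\cA)$ for the homotopy category and $\cA^\pt$ for the
pretriangulated hull. The word \emph{pretriangulated} is used in the strong
sense of (A1) in Section \ref{appsec}.

\subsection{Levels}

For classes $\cX,\cY$ of objects in a triangulated category $\cT$, let
$\cX*\cY$ be the class of objects $Z$ which fit into a distinguished triangle
$X\to Z\to Y\to X[1]$ with $X\in\cX$ and $Y\in\cY$. This product is
associative, and $\cX^{*n}$ denotes its $n$th power. A single object stands
for its isomorphism class. Let $\smd(\cX)$ consist of the summands of objects
in $\cX$, and let $\add(K)$ consist of the finite sums of shifts of $K$.
Adding trivial triangles shows that
\begin{equation}\label{smdeq}
\smd(\cX)*\smd(\cY)\subset\smd(\cX*\cY),
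\end{equation}
see \cite[\S 2.2]{BV}.

\begin{definition}[{\cite{BV,ABIM}}]\label{levdef}
Set $\gen{K}_0=\{0\}$ and $\gen{K}_n=\smd(\add(K)^{*n})$ for $n\geq 1$. The
\emph{level} of $Y$ with respect to $K$ and the \emph{length} of $K$ are
$$\lev_K(Y)=\inf\{n : Y\in\gen{K}_n\}\quad\text{and}\quad
\ell(K)=\sup_{Y\in\cT}\lev_K(Y).$$
Either number may be $\infty$. When $\cT\neq 0$, the generation time of $K$ is
$\ell(K)-1$. So $\OSpec(\cT)+1$ is the set of finite lengths.
\end{definition}

The next lemma is standard.

\begin{lemma}\label{levlem}
Let $m,n\geq 1$.
\begin{enumerate}
\item An exact functor $F$ satisfies $\lev_{FK}(FY)\leq\lev_K(Y)$. Equality
  holds when $F$ is fully faithful.
\item If $H\in\gen{K}_m$ then $\gen{H}_n\subset\gen{K}_{mn}$. In particular,
  $\ell(K)\leq m\,\ell(H)$.
\item If $Y\in\gen{K}_{mn}$ then $Y\in\gen{H}_n$ for some $H\in\gen{K}_m$.
\end{enumerate}
\end{lemma}
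\begin{proof}
An exact functor maps $\add(K)^{*n}$ into $\add(FK)^{*n}$. If it is fully
faithful then this map is essentially surjective and $F$ reflects retracts.
This gives (1). Statement (2) follows from Equation \eqref{smdeq}. For (3),
note that $\add(K)^{*mn}=(\add(K)^{*m})^{*n}$. So $Y$ is a summand of an
object in $H_1*\cdots*H_n$ for some $H_i\in\add(K)^{*m}$, and we may take
$H=\bigoplus_i H_i$.
\end{proof}

\subsection{Towers}

\begin{definition}\label{towerdef}
Let $H$ and $X$ be objects of a dg category and let $n\geq 1$. An
\emph{$n$-tower from $H$ to $X$} consists of
\begin{enumerate}
\item a strictly upper triangular $n\times n$ matrix $\delta$ of maps $H\to H$
  of degree $1$,
\item a column $\iota$ of $n$ maps $X\to H$ and a row $\pi$ of $n$ maps
  $H\to X$, all of degree $0$, and
\item a map $\eta : X\to X$ of degree $-1$,
\end{enumerate}
which satisfy the equations
\begin{equation}\label{towereq}
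d\delta=-\delta^2,\qquad d\iota=-\delta\iota,\qquad d\pi=\pi\delta,\qquad
d\eta=1_X-\pi\iota.
\end{equation}
\end{definition}

The first equation says that $C=(H^{\oplus n},\delta)$ is a twisted complex.
The others say that $\iota : X\to C$ and $\pi : C\to X$ are cycles whose
composite is homotopic to the identity.

\begin{lemma}\label{towerlem}
Let $\cC$ be a pretriangulated dg category and let $n\geq 1$.
\begin{enumerate}
\item There is an $n$-tower from $H$ to $X$ if and only if
  $X\in\smd(H^{*n})$ in $\Ho(\cC)$.
\item $X\in\gen{K}_n$ if and only if there is an $n$-tower from $H$ to $X$ for
  some $H\in\add(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that the objects of $H^{*n}$ are, up to isomorphism in $\Ho(\cC)$,
the twisted complexes $(H^{\oplus n},\delta)$. This is clear when $n=1$. For
$n>1$ write
$$\delta=\begin{pmatrix}\delta'&\varphi\\0&0\end{pmatrix}.$$
The equation $d\delta=-\delta^2$ holds exactly when
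$C'=(H^{\oplus(n-1)},\delta')$ is a twisted complex and $\varphi : H\to C'$ is
a cycle of degree $1$. In this case $(H^{\oplus n},\delta)$ is the cone of the
corresponding map $H[-1]\to C'$. Every map $H[-1]\to C'$ in the homotopy
category is represented by such a cycle, so the claim follows by induction.

Given $\delta$, the maps $\iota,\pi,\eta$ exist exactly when $X$ is a retract
of $(H^{\oplus n},\delta)$ in the homotopy category. This proves (1).

If $X$ is a summand of an object in $A_1*\cdots*A_n$ with $A_i\in\add(K)$,
then $X\in\smd(H^{*n})$ for $H=\bigoplus_iA_i$ by Equation \eqref{smdeq}. So
(2) follows from (1).
\end{proof}

\subsection{Adjoining towers}

Attaching cells to a dg category in order to impose a condition on its
homotopy category is an established technique. V.~Drinfeld used it to make
objects contractible \cite{Dr}, and B.~To\"en used it to invert maps
\cite{To}. B.~Cooper's Postnikov localization \cite[\S 2.3]{Co}, which builds
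on \cite{DK}, universally makes prescribed triangles distinguished. The
definition below applies this technique to a tower of triangles followed by a
retraction.

\begin{definition}\label{adjdef}
Let $\cA$ be a small dg category and let $R$ be a set of triples $(H,X,n)$,
where $H$ and $X$ are objects of $\cA$ and $n\geq 1$. The dg category
$\cA\gen{R,E}$ is obtained from $\cA$ in two steps.
\begin{enumerate}
\item For each triple in $R$, freely adjoin to the underlying graded category
  the entries of $\delta,\iota,\pi,\eta$ in Definition \ref{towerdef}. Extend
  the differential by Equation \eqref{towereq} and the Leibniz rule.
\item Add one object $E$ with endomorphism algebra $k$ and no non-zero maps to
  or from any other object.
\end{enumerate}
\end{definition}

The differential squares to zero on the new generators because
\begin{align*}
d(\delta^2)&=-\delta^3+\delta^3=0, & d(\delta\iota)&=-\delta^2\iota+\delta^2\iota=0,\\
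d(\pi\delta)&=\pi\delta^2-\pi\delta^2=0, & d(\pi\iota)&=\pi\delta\iota-\pi\delta\iota=0.
\end{align*}
Since the generators are subject to no relations, the following holds.

\begin{uproperty}\label{uprop}
An extension of a dg functor $F : \cA\to\cC$ to $\cA\gen{R,E}$ is the same as
a choice of an object $F(E)$ of $\cC$ together with a choice of an $n$-tower
from $F(H)$ to $F(X)$ for each $(H,X,n)\in R$.
\end{uproperty}

\section{Admissible sets and their categories}\label{admsec}

Here we show that the finite lengths in a triangulated category form an
admissible set. Afterwards the category $\cA(S)$ is defined.

\subsection{Rounding}

Fix a non-empty set $S$ of positive integers with least element $a$.

\begin{definition}\label{worddef}
A \emph{word} is a finite, possibly empty, sequence $w=(m_1,\ldots,m_j)$ of
positive integers. Its \emph{weight} is $|w|=m_1\cdots m_j$. Words act on
elements $s\in S$ by the rules
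$$s\cdot\emptyset=s\quad\text{and}\quad s\cdot(w,m)=\rd{m\,(s\cdot w)}.$$
\end{definition}

The number $s\cdot w$ lies in $S$, is at least $s$ and is a non-decreasing
function of $s$. In this notation, $S$ is admissible when
$a\cdot w\geq\rd{|w|}$ for every word $w$.

\begin{definition}\label{psidef}
For $s\in S$ and an integer $n\geq 0$, set
$$\psi(s,n)=\min\{s\cdot w : |w|\geq n\}\in S.$$
Also set $\psi(s,\infty)=\infty$.
\end{definition}

\begin{lemma}\label{psilem}
The function $\psi(s,n)$ is non-decreasing in $n$, and it has the following
properties.
\begin{enumerate}
\item $\psi(s,1)=s$.
\item $\psi(s,mn)\leq m\,\psi(s,n)$ for all $m\geq 1$.
\item If $S$ is admissible then $\psi(s,b)\geq b$ for all $s,b\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Monotonicity is clear, and the empty word gives (1). If the word $w$ attains
$\psi(s,n)$ then $(w,m)$ has weight at least $mn$ and
$s\cdot(w,m)\leq m\,(s\cdot w)$. This gives (2). If $S$ is admissible and
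$|w|\geq b$ then $s\cdot w\geq a\cdot w\geq\rd{|w|}\geq b$, which gives (3).
\end{proof}

\subsection{Spectra are admissible}

The proposition below is the implication $(1)\Rightarrow(2)$ of Theorem
\ref{mainthm}. It does not require an enhancement.

\begin{proposition}\label{necprop}
If $\cT$ is a non-zero triangulated category with a strong generator then
$S=\OSpec(\cT)+1$ is admissible.
\end{proposition}
\begin{proof}
Choose an object $G$ with $\ell(G)=a$. We first show that, for every word $w$
and every object $K$,
\begin{equation}\label{neceq}
G\in\gen{K}_{|w|}\quad\text{implies}\quad\ell(K)\leq a\cdot w.
\end{equation}
For the empty word this is Lemma \ref{levlem}(2). Assume that it holds for $w$
and suppose that $G\in\gen{K}_{m|w|}$. By Lemma \ref{levlem}(3) there is an
object $H\in\gen{K}_m$ with $G\in\gen{H}_{|w|}$. Therefore
$$\ell(K)\leq m\,\ell(H)\leq m\,(a\cdot w).$$
Since $\ell(K)$ is finite it lies in $S$, and so
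$\ell(K)\leq\rd{m\,(a\cdot w)}=a\cdot(w,m)$. This proves \eqref{neceq}.

Now let $w$ be a word and set $b=\rd{|w|}$. If $b=0$ there is nothing to
prove. Otherwise choose $K$ with $\ell(K)=b$. Then
$G\in\gen{K}_b\subset\gen{K}_{|w|}$, and \eqref{neceq} gives $b\leq a\cdot w$.
\end{proof}

\begin{remark}\label{psirem}
The same induction shows that $\ell(K)\leq\psi(\ell(G),\lev_K(G))$ for every
strong generator $G$. In the construction below we fix an object $G_s$ for
each $s\in S$, which is to have length $s$. Every other object is given the
greatest length that these inequalities allow.
\end{remark}

\subsection{The category associated to an admissible set}

\begin{definition}\label{maindef}
Let $S$ be an admissible set. We define a sequence of small pretriangulated dg
categories
$$\cA_0\to\cA_1\to\cA_2\to\cdots.$$
The functors are injective on objects, and an object is given the same name as
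its images. Levels in $\Ho(\cA_i)$ are written $\lev^i$.

The category $\cA_0$ is the pretriangulated hull of the dg category with
objects $G_s$ for $s\in S$, in which $\Hom(G_s,G_s)=k$ and $\Hom(G_s,G_t)=0$
for $s\neq t$. Once $\cA_i$ has been defined, set
\begin{equation}\label{feq}
f_i(K)=\min_{s\in S}\psi\big(s,\lev^i_K(G_s)\big)\in S\cup\{\infty\}
\end{equation}
for each object $K$ of $\cA_i$. Then set
\begin{gather*}
R_i=\{(H,X,f_i(H)) : H,X\in\cA_i\text{ and }f_i(H)<\infty\},\\
\cA_{i+1}=\cA_i\gen{R_i,E_{i+1}}^\pt.
\end{gather*}
The dg category $\cA(S)$ is the colimit of this sequence. Its set of objects
is the union of those of the $\cA_i$, and its complexes of maps are the direct
limits.
\end{definition}

\begin{lemma}\label{colimlem}
The dg category $\cA(S)$ is pretriangulated. For $K,Y\in\cA_i$, the level in
$\Ho(\cA(S))$ is given by
$$\lev_K(Y)=\min_{j\geq i}\lev^j_K(Y).$$
\end{lemma}
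\begin{proof}
A twisted complex over $\cA(S)$ consists of finitely many objects and maps
which satisfy finitely many equations. So it is the image of a twisted complex
over some $\cA_j$, and the latter is isomorphic to an object of $\cA_j$. This
proves the first statement.

Lemma \ref{levlem}(1) gives $\lev_K(Y)\leq\lev^j_K(Y)$. Conversely, suppose
that $Y\in\gen{K}_n$ in $\Ho(\cA(S))$. If $n=0$ then $1_Y$ is a boundary, and
it is already a boundary in some $\cA_j$. If $n\geq 1$ then, by Lemma
\ref{towerlem}, there is an $n$-tower from a finite sum $H$ of shifts of $K$
to $Y$. The sum $H$ can be formed in $\cA_i$. The tower also consists of
finitely many maps and equations, so it lifts to some $\cA_j$. In both cases
$\lev^j_K(Y)\leq n$.
\end{proof}

\section{Comparison to quiver categories}\label{compsec}

Adjoining a tower makes some levels smaller. In order to limit this effect, we
map to a category in which levels can be read from cohomology and in which the
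required towers already exist.

\subsection{Interval representations}\label{intsec}

Fix $r\geq 1$. Let $\cP_r$ be the dg category of all complexes of projective
representations, of arbitrary dimension, of the quiver
$$1\to 2\to\cdots\to r.$$
For an interval $I\subset\{1,\ldots,r\}$, let $|I|$ be its number of elements.
Let $k_I$ be the representation which is $k$ on $I$ and zero elsewhere, with
identity maps along the arrows inside $I$. By (A5) in Section \ref{appsec},
$\Ho(\cP_r)$ is the derived category of representations, and each of its
objects is a direct sum of shifts of the $k_I$.

\begin{definition}\label{udef}
Let $\kappa$ be an infinite cardinal and let $W$ be a graded vector space of
dimension $\kappa$ in every degree. For $h\in\ZZ_{\geq 0}\cup\{\infty\}$, set
$$U_h=\bigoplus_{1\leq|I|\leq h}k_I\otimes W\in\Ho(\cP_r).$$
\end{definition}

Note that $U_0=0$, that $U_h=U_r$ for $h\geq r$ and that every $U_h$ is a
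summand of $U_r$.

\begin{lemma}\label{ulem}
The objects $U_h$ have the following properties.
\begin{enumerate}
\item $U_{nh}\in U_h^{*n}$ for all integers $n,h\geq 1$.
\item $\lev_{U_1}(U_h)\geq\min(h,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) it suffices to show that $U_{h+h'}\in U_h*U_{h'}$. Consider the pairs
$(I,J)$ in which $I$ is a non-empty interval and $J$ is a possibly empty final
segment of $I$, such that $|J|\leq h$ and $|I\setminus J|\leq h'$. Each pair
gives an exact sequence
$$0\to k_J\to k_I\to k_{I\setminus J}\to 0.$$
Take the direct sum of these finitely many sequences and tensor it with $W$.
The non-empty intervals which occur in the three terms are exactly those with
at most $h$, $h+h'$ and $h'$ elements respectively. Since $W\oplus W\cong W$,
the result is an exact sequence $0\to U_h\to U_{h+h'}\to U_{h'}\to 0$.

For (2), say that a complex $V$ has \emph{width at most $j$} when every path
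of $j$ arrows acts by zero on $H^*(V)$. For $j=0$ this means that $H^*(V)=0$.
The condition is preserved by sums, shifts and summands. By the long exact
sequence, an extension of complexes of widths at most $j$ and $j'$ has width
at most $j+j'$. Since $U_1$ has width at most $1$, every object of
$\gen{U_1}_j$ has width at most $j$. Finally, $k_I$ has width at most $j$ only
when $|I|\leq j$.
\end{proof}

\subsection{A functor which records levels}

The next lemma is a form of the ghost lemma of G.~M.~Kelly \cite{Kel} together
with its converse; compare \cite{Ch} and \cite{KK}. We include the proof
because we need one sequence of dg modules which works for all objects at
once.

\begin{lemma}\label{ghostlem}
Let $K$ be an object of a small pretriangulated dg category $\cA$. There are
left dg $\cA$-modules and closed maps of degree zero
$$M_0\to M_1\to M_2\to\cdots$$
such that the following hold for all $Y\in\cA$ and $j\geq 0$.
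\begin{enumerate}
\item If $Y\in\gen{K}_j$ then $H^*M_i(Y)\to H^*M_{i+j}(Y)$ is zero for all
  $i$.
\item If $Y\notin\gen{K}_j$ then $H^*M_0(Y)\to H^*M_j(Y)$ is non-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $h^Z=\cA(Z,-)$ for the representable modules. Set
$$M_0=\bigoplus_{Z\in\cA}h^Z\quad\text{and}\quad
M_{i+1}=\Cone\big(h^K\otimes_kM_i(K)\to M_i\big),$$
where the map is evaluation. Let $M_i\to M_{i+1}$ be the inclusion into the
cone.

At the object $K$, evaluation is split by the chain map
$x\mapsto 1_K\otimes x$. So $H^*M_i(K)\to H^*M_{i+1}(K)$ is zero, and (1)
holds for $j=1$. It holds for $j=0$ because modules are acyclic on
contractible objects. Let $Y'\to Y\to Y''$ be a distinguished triangle with
$Y'\in\gen{K}_{j-1}$ and $Y''\in\gen{K}_1$, and let $x\in H^*M_i(Y)$. The
image of $x$ in $H^*M_{i+1}(Y)$ vanishes in $H^*M_{i+1}(Y'')$, so it comes
from $H^*M_{i+1}(Y')$. By induction it vanishes after $j-1$ further steps.
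Passing to summands proves (1).

For (2), suppose that $H^*M_0(Y)\to H^*M_j(Y)$ is zero. If $j=0$ then $1_Y$ is
a boundary and $Y\cong 0$. Assume that $j\geq 1$. The class of
$1_Y\in h^Y(Y)\subset M_0(Y)$ vanishes in $H^0M_j(Y)$. By (A2), the composite
$h^Y\to M_0\to M_j$ is zero in the derived category of modules. So the split
inclusion $h^Y\to M_0$ factors through the fibre $N$ of $M_0\to M_j$, and
$h^Y$ is a summand of $N$.

By the octahedral axiom, $N$ is an iterated extension of the $j$ modules
$h^K\otimes_kM_i(K)$ with $0\leq i<j$. Since $k$ is a field, each of these is
isomorphic in the derived category to a coproduct of shifts of $h^K$. The
modules $h^K$ and $h^Y$ are compact, so (A3) gives $h^Y\in\gen{h^K}_j$. The
Yoneda functor is fully faithful, and levels are unchanged by passing to the
opposite category. Lemma \ref{levlem}(1) now gives $Y\in\gen{K}_j$.
\end{proof}

\begin{proposition}\label{testprop}
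Let $K$ be an object of a small pretriangulated dg category $\cA$ and let
$r\geq 1$. If $\kappa$ is sufficiently large then there is a dg functor
$F : \cA\to\cP_r$ such that
$$F(Y)\cong U_{\lev_K(Y)}\quad\text{in }\Ho(\cP_r)\quad\text{for all }Y\in\cA.$$
\end{proposition}
\begin{proof}
For each non-empty interval $I=\{p,\ldots,q\}$, let $F_I(Y)$ be the complex of
representations
$$0\to\cdots\to 0\to M_0(Y)\to M_1(Y)\to\cdots\to M_{q-p}(Y)\to 0\to\cdots\to 0$$
in which $M_0(Y)$ is placed at the vertex $p$. This is a dg functor of $Y$.
Set $F'=\bigoplus_IF_I$.

Fix $Y$ and let $h=\lev_K(Y)$. We claim that a shift of $k_I$ is a summand of
$H^*F'(Y)$ if and only if $|I|\leq h$. If $h$ is finite then $F'(Y)$ has width
at most $h$ by Lemma \ref{ghostlem}(1), so no longer interval occurs.
Conversely, suppose that $|I|\leq h$. Then $Y\notin\gen{K}_{q-p}$. By Lemma
\ref{ghostlem}(2), the path from $p$ to $q$ acts non-trivially on
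$H^*F_I(Y)$. So some interval summand of $H^*F_I(Y)$ contains both $p$ and
$q$. As $F_I(Y)$ vanishes outside of $I$, this summand is a shift of $k_I$.

Let $\kappa$ be an infinite cardinal which is at least the dimension of every
$F'(Y)$. By the claim, the multiplicity of $k_I$ in each degree of
$H^*(F'(Y)\otimes W)$ is $\kappa$ when $|I|\leq h$ and is zero otherwise. So
$F'(Y)\otimes W$ is isomorphic to $U_h$ in the derived category. Define $F$ to
be the composite of $F'\otimes W$ with the projective resolution functor in
(A5).
\end{proof}

\subsection{Preservation of levels}

An $n$-tower from $H$ to $X$ builds $X$ from $K$ in $n\lev_K(H)$ steps. The
theorem below says that no level is changed below the least of these numbers.

\begin{theorem}\label{freethm}
Let $\cA$ be a small pretriangulated dg category and let $R$ be a set of
triples as in Definition \ref{adjdef}. Write $\lev'$ for levels in the
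homotopy category of $\cA'=\cA\gen{R,E}^\pt$. Suppose that an object $K\in\cA$
and a number $b\in\ZZ_{\geq 1}\cup\{\infty\}$ satisfy
$$b\leq n\lev_K(H)\quad\text{for all }(H,X,n)\in R.$$
Then $\lev'_K(E)\geq b$, and
$$\min(\lev'_K(Y),b)=\min(\lev_K(Y),b)\quad\text{for all }Y\in\cA.$$
\end{theorem}
\begin{proof}
Fix an integer $r$ with $1\leq r\leq b$ and let $F : \cA\to\cP_r$ be the
functor of Proposition \ref{testprop}.

Let $(H,X,n)\in R$ and set $h=\min(\lev_K(H),r)$. The hypothesis gives
$h\geq 1$ and $nh\geq r$. We have $F(H)\cong U_h$, while $F(X)$ is a summand
of $U_r=U_{nh}$. By Lemma \ref{ulem}(1),
$$F(X)\in\smd(F(H)^{*n}).$$
So Lemma \ref{towerlem} supplies an $n$-tower from $F(H)$ to $F(X)$ in
$\cP_r$.

By Universal property \ref{uprop}, $F$ extends to $\cA\gen{R,E}$ with
$F(E)\cong U_r$. It extends further to $\cA'$ by (A1). Since
$\lev_K(K)\leq 1$, the object $F(K)$ is isomorphic to $U_1$ or to $0$. Lemmas
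\ref{levlem}(1) and \ref{ulem}(2) give
\begin{align*}
\lev'_K(E)&\geq\lev_{U_1}(U_r)\geq r,\\
\lev'_K(Y)&\geq\lev_{U_1}(U_{\lev_K(Y)})\geq\min(\lev_K(Y),r).
\end{align*}
These hold for every integer $1\leq r\leq b$. As $\lev'_K(Y)\leq\lev_K(Y)$,
the theorem follows.
\end{proof}

\section{The spectrum of the category \texorpdfstring{$\cA(S)$}{A(S)}}\label{specsec}

Throughout this section $S$ is admissible and the notation is that of
Definition \ref{maindef}. We show that $f_i(K)$ does not depend on $i$ and
that it is the length of $K$ in the colimit.

\begin{lemma}\label{steplem}
Suppose that $f_i(0)=\infty$. Let $K\in\cA_i$ and set $b=f_i(K)$. Then
\begin{enumerate}
\item $\min(\lev^{i+1}_K(Y),b)=\min(\lev^i_K(Y),b)$ for all $Y\in\cA_i$,
\item $\lev^{i+1}_K(E_{i+1})\geq b$ and
\item $f_{i+1}(K)=b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements (1) and (2) follow from Theorem \ref{freethm} once we check that
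\begin{equation}\label{subeq}
f_i(K)\leq f_i(H)\lev^i_K(H)\quad\text{whenever }f_i(H)<\infty.
\end{equation}
Set $m=\lev^i_K(H)$. We may assume that $m$ is finite. Since $f_i(0)=\infty$,
neither $H$ nor any $G_s$ is zero in $\Ho(\cA_i)$. In particular, $m\geq 1$.
Choose $s\in S$ so that $f_i(H)=\psi(s,n)$ with $n=\lev^i_H(G_s)$. Then
$1\leq n<\infty$, and $\lev^i_K(G_s)\leq mn$ by Lemma \ref{levlem}(2). Lemma
\ref{psilem} gives
$$f_i(K)\leq\psi(s,mn)\leq m\,\psi(s,n)=m\,f_i(H),$$
which is Equation \eqref{subeq}.

It remains to prove (3). Levels do not increase from one stage to the next, so
$f_{i+1}(K)\leq b$. For the reverse inequality, fix $s\in S$ and set
$n'=\lev^{i+1}_K(G_s)$. We must show that $\psi(s,n')\geq b$.
\begin{itemize}
\item If $n'<b$ then $n'=\lev^i_K(G_s)$ by (1). So $\psi(s,n')\geq b$ by
  Equation \eqref{feq}.
\item If $n'\geq b=\infty$ then $\psi(s,n')=\infty$.
\item If $n'\geq b$ and $b$ is finite then $b\in S$, and
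  $\psi(s,n')\geq\psi(s,b)\geq b$ by Lemma \ref{psilem}(3).\qedhere
\end{itemize}
\end{proof}

The last case is the only point in the construction at which admissibility is
used.

The objects $G_s$ are non-zero in $\Ho(\cA_0)$, so $f_0(0)=\infty$. Applying
Lemma \ref{steplem}(3) to $K=0$ shows inductively that the hypothesis of the
lemma holds for every $i$. Therefore each object $K$ of $\cA(S)$ has a
well-defined invariant
$$f(K)=f_i(K)\in S\cup\{\infty\}\quad\text{for any $i$ with }K\in\cA_i.$$

\begin{theorem}\label{lengththm}
Every object $K$ of $\Ho(\cA(S))$ has length $\ell(K)=f(K)$, and
$\ell(G_s)=s$ for all $s\in S$. Consequently,
$$\OSpec(\Ho(\cA(S)))+1=S.$$
\end{theorem}
\begin{proof}
Let $K\in\cA_i$ and set $b=f(K)$. Suppose that $b$ is finite. Any object $X$
of $\cA(S)$ lies in $\cA_j$ for some $j\geq i$. Since $(K,X,b)\in R_j$, there
is a $b$-tower from $K$ to $X$ in $\cA_{j+1}$. So $X\in\gen{K}_b$ by Lemma
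\ref{towerlem}. This shows that $\ell(K)\leq b$.

Now allow $b$ to be infinite. By Lemma \ref{steplem}(2), we have
$\lev^{i+1}_K(E_{i+1})\geq b$. By Lemma \ref{steplem}(1), applied at the later
stages, $\lev^j_K(E_{i+1})\geq b$ for all $j>i$. Lemma \ref{colimlem} gives
$$\ell(K)\geq\lev_K(E_{i+1})\geq b.$$

So every finite length lies in $S$. If $t\neq s$ then the functor
$\Hom^*(G_t,-)$ on $\Ho(\cA_0)$ vanishes on every $\gen{G_s}_n$ and does not
vanish on $G_t$. So $\lev^0_{G_s}(G_t)=\infty$. It follows that
$f(G_s)=f_0(G_s)=\psi(s,1)=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The implication $(3)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(2)$ is
Proposition \ref{necprop}. Suppose that $S=O+1$ is admissible. By Theorem
\ref{lengththm}, the category $\cT=\Ho(\cA(S))$ is non-zero, has spectrum $O$
and is strongly generated by $G_a$. Let $A$ be the dg algebra of endomorphisms
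of $G_a$ in $\cA(S)$.

By (A4), we may regard $\cT$ as a full triangulated subcategory of $\Perf(A)$,
and each $Z\in\Perf(A)$ is the image of an idempotent $e$ on an object of
$\cT$. The cone of $1-e$ is $Z\oplus Z[1]$, so this object lies in $\cT$ up to
isomorphism. Replacing $Z$ by $Z\oplus Z[1]$ in either argument of $\lev$ does
not change its value. By Lemma \ref{levlem}(1), the categories $\cT$ and
$\Perf(A)$ have the same set of lengths. This proves $(2)\Rightarrow(3)$.
\end{proof}

\section{Gaps in Orlov spectra}\label{gapsec}

Theorem \ref{mainthm} turns questions about spectra into questions about
admissible sets, and it is used without further comment in this section. We
write $S=O+1$ and $a=\min S$.

\subsection{The size of a gap}

\begin{proposition}\label{doubleprop}
Consecutive elements $u<u'$ of an admissible set satisfy $u'\leq 2u$. Every
set $S$ with $a\in S\subset\{a,\ldots,2a\}$ is admissible.
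\end{proposition}
\begin{proof}
If $u'>2u$ then $a\cdot w\leq u$ for every word $w=(2,\ldots,2)$, by induction
on the number of letters. This contradicts admissibility once $|w|\geq u'$.

Now suppose that $S\subset\{a,\ldots,2a\}$. If $w$ has a letter other than $1$
then $a\cdot w=\max S$. Otherwise $|w|=1$ and $a\cdot w=a\geq 1$.
\end{proof}

This proves Corollary \ref{maincor}(1). The next example shows that the bound
$u'\leq 2u$ does not imply admissibility.

\begin{example}
Let $S=\{2,4,\ldots,2^N\}$. If $N\geq 6$ then the word $w=(3,3,3,3)$ has
$2\cdot w=32$ and $\rd{|w|}=\rd{81}=64$. So $S$ is not admissible.

Suppose that $N=5$. A letter $m$ with $2^e\leq m<2^{e+1}$ satisfies
$m\leq 3^e$, and it acts as multiplication by $2^e$ until $32$ is reached. So
if $2\cdot w=2^j$ with $j\leq 4$, then $|w|\leq 3^{j-1}<2^{j+1}$. It follows
that $S$ is admissible. These are the two finite sets in the introduction.
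\end{example}

\subsection{Rouquier dimension zero}

\begin{proposition}\label{zeroprop}
A set $S$ containing $1$ is admissible if and only if $\lceil b/m\rceil\in S$
for all $b\in S$ and $m\geq 1$. The only infinite set of this kind is
$\ZZ_{\geq 1}$.
\end{proposition}
\begin{proof}
Suppose that $S$ is admissible, and set $c=\lceil b/m\rceil$. The word $(c,m)$
has weight at least $b$, so $b\leq 1\cdot(c,m)\leq m\rd{c}$. Thus the integer
$\rd{c}$ lies between $b/m$ and $c$, and it equals $c$.

Conversely, suppose that $S$ has the closure property. Let
$w=(m_1,\ldots,m_j)$ be a word. Define elements of $S$ by $b_j=\rd{|w|}$ and
$b_{i-1}=\lceil b_i/m_i\rceil$. Then $b_0=\lceil b_j/|w|\rceil=1$. Since
$m_ib_{i-1}\geq b_i$, induction gives $1\cdot(m_1,\ldots,m_i)\geq b_i$ for all
$i$. The case $i=j$ is admissibility.

If $S$ is infinite and $c\geq 1$, choose $b\in S$ with $b\geq c^2$ and set
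$m=\lceil b/c\rceil$. Then $c\geq b/m>bc/(b+c)>c-1$, so $c\in S$.
\end{proof}

This proves Corollary \ref{maincor}(2). In other words, every finite spectrum
of Rouquier dimension zero is a union of the spectra \eqref{bfkeq} computed in
\cite{BFK}.

\subsection{Infinite spectra}

For a word $w$, set $\rho(w)=(a\cdot w)/|w|$. This ratio equals $a$ on the
empty word, and it decreases each time that a rounding takes place.

\begin{lemma}\label{rholem}
Let $S$ be infinite.
\begin{enumerate}
\item $S$ is admissible if and only if $\rho(w)\geq 1$ for all words $w$.
\item Let $u<u'$ be consecutive elements of $S$, and let $w$ be a word with
  $a\cdot w\leq(u'-u)/2$. Then there is a letter $m$ such that
$$a\cdot(w,m)=u\quad\text{and}\quad
\rho(w,m)\leq\rho(w)\Big(1+\frac{u'-u}{2u}\Big)^{-1}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The condition in (1) is clearly sufficient. Suppose that $S$ is admissible.
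For $b\in S$, set $m=\lceil b/|w|\rceil$. Then
$$b\leq a\cdot(w,m)\leq\Big(\frac{b}{|w|}+1\Big)(a\cdot w).$$
Dividing by $b$ and letting $b\to\infty$ gives $\rho(w)\geq 1$.

For (2), set $y=a\cdot w$ and let $m$ be the largest integer with $my<u'$.
Then $my\geq u'-y\geq u+(u'-u)/2$. So $\rd{my}=u$, and
$\rho(w,m)=\rho(w)\,u/(my)$ satisfies the stated bound.
\end{proof}

Statements (3) and (4) of Corollary \ref{maincor} are unchanged when $O$ is
replaced by $S=O+1$, so we prove them for $S$.

\begin{proof}[Proof of Corollary \ref{maincor}(3)]
Let $S$ be infinite and admissible. Suppose that, for some $\epsilon>0$, there
are infinitely many consecutive pairs $u<u'$ with $u'-u\geq 2\epsilon u$. By
Lemma \ref{rholem}(2), any word can be extended by one letter so that $\rho$
is divided by at least $1+\epsilon$. Repeating this contradicts Lemma
\ref{rholem}(1). So $u'/u\to 1$.

Next suppose that, for some $c>0$, all large consecutive pairs satisfy
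$u'-u\geq cu/\log u$. Choose a word $w_0$ for which $y_0=a\cdot w_0$ is large.
Let $y_{j+1}$ be the least element of $S$ which is at least
$y_j(\log y_j)^2$. Proposition \ref{doubleprop} gives
$$y_j(\log y_j)^2\leq y_{j+1}\leq 2y_j(\log y_j)^2.$$
If $y_0$ is large enough then $y_j\leq cy_{j+1}/(2\log y_{j+1})$ for every
$j$. So Lemma \ref{rholem}(2) applies with $u=y_{j+1}$. It produces words
$w_j$ with $a\cdot w_j=y_j$ and
$$\rho(w_{j+1})\leq\rho(w_j)\Big(1+\frac{c}{2L_{j+1}}\Big)^{-1}
\quad\text{where}\quad L_j=\log y_j.$$
For large $y_0$ we have $L_{j+1}-L_j\leq 3\log L_j\leq\sqrt{L_j}$. The bound
$\sqrt{L_j}$ gives $L_j=O(j^2)$, and then the bound $3\log L_j$ gives
$L_j=O(j\log j)$. Therefore $\sum_j1/L_j$ diverges and $\rho(w_j)\to 0$. This
again contradicts Lemma \ref{rholem}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}(4)]
Choose $C>0$ so that the function $\epsilon(x)=C/(\log x)^{1+\gamma}$
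satisfies $u'\leq(1+\epsilon(u))u$ for all large consecutive terms $u<u'$ of
the sequence. The product
$$Q=\prod_{i\geq 1}\big(1+\epsilon((3/2)^i)\big)$$
converges. Let $S$ be a tail on which the inequality holds and whose least
element satisfies $a\geq Q$ and $\epsilon(a)\leq 1/3$.

Let $w=(m_1,\ldots,m_j)$ be a word. Letters equal to $1$ have no effect, so we
may assume that every $m_i\geq 2$. The numbers $y_0=a$ and
$y_i=a\cdot(m_1,\ldots,m_i)$ satisfy
$$y_i\geq\frac{m_iy_{i-1}}{1+\epsilon(y_i)}\geq\frac32\,y_{i-1}.$$
So $y_i\geq(3/2)^i$. Since $\epsilon$ is decreasing, multiplying the first
inequalities gives $y_j\geq a|w|/Q\geq|w|$. By Lemma \ref{rholem}(1), the set
$S$ is admissible.
\end{proof}

\begin{example}
The gap following a prime $p$ is $O(p/(\log p)^2)$, by the prime number
theorem with its classical error term. So the primes greater than $N$ form an
Orlov spectrum for all large $N$. The same is true of the perfect squares.
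These spectra have density zero and gaps of unbounded length.
\end{example}

\begin{proof}[Proof of Corollary \ref{maincor}(5)]
Set $a=d+1\geq 2$. Let $B$ be any set of powers of $4$ greater than $a$, and
let $S=\ZZ_{\geq a}\setminus B$. Consider a word $w$ whose letters are at
least $2$. The numbers which are rounded in the computation of $a\cdot w$ are
strictly increasing. Such a number $n$ is changed only when $n\in B$, and then
it is replaced by $n-1$. Therefore
$$\rho(w)\geq a\prod_{j\geq 1}(1-4^{-j})\geq\frac{2a}{3}\geq 1.$$
So $S$ is admissible for each of the continuum many choices of $B$.
\end{proof}

\section{Appendix: Facts about dg categories}\label{appsec}

The results stated here are quoted from the literature.

\noindent{\bf (A1) Twisted complexes} \cite{BK,BLL}. The objects of $\cA^\pt$
are the pairs $(\bigoplus_{i=1}^nX_i[r_i],\delta)$ in which $X_i\in\cA$ and
$\delta$ is a strictly triangular matrix of degree $1$ with
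$d\delta+\delta^2=0$. The maps are matrices $g$, with differential
$dg+\delta'g-(-1)^{|g|}g\delta$. We call $\cA$ \emph{pretriangulated} when
every object of $\cA^\pt$ is isomorphic to an object of $\cA$ by a closed
isomorphism of degree zero. The category $\cA^\pt$ always has this property.
The homotopy category of a pretriangulated dg category is triangulated, and dg
functors between such categories induce exact functors. A dg functor
$\cA\to\cP_r$ extends to $\cA^\pt$ by taking total complexes.

\noindent{\bf (A2) Modules} \cite{Ke}. A left module over a small dg category
$\cA$ is a dg functor from $\cA$ to complexes of vector spaces. In the derived
category of left modules there is a natural isomorphism
$\Hom(h^Z,M[n])\cong H^nM(Z)$. In particular, $h^Z$ is compact. When $\cA$ is
pretriangulated, $Z\mapsto h^Z$ is a fully faithful exact functor on
$\Ho(\cA)^{\mathrm{op}}$.

\noindent{\bf (A3) Compact objects} \cite[Prop.~2.2.4]{BV}. Let $K$ and $Y$ be
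compact objects in a triangulated category with coproducts. If $Y$ is a
summand of an object in $P_1*\cdots*P_j$, where each $P_i$ is a coproduct of
shifts of $K$, then $Y\in\gen{K}_j$.

\noindent{\bf (A4) Generators} \cite{Ke}. For a dg algebra $A$, the category
$\Perf(A)$ is the thick subcategory generated by $A$ in the derived category
of right $A$-modules. Let $\cA$ be a small pretriangulated dg category, and
let $G$ be an object such that $\Ho(\cA)=\bigcup_n\gen{G}_n$. If
$A=\cA(G,G)$, then $\cA(G,-)$ induces a fully faithful exact functor
$\Ho(\cA)\to\Perf(A)$. Every object of $\Perf(A)$ is a summand of an object in
its image.

\noindent{\bf (A5) Quiver representations.} Let $\Lambda$ be the path algebra
of $1\to\cdots\to r$. Every $\Lambda$-module, of any dimension, is a direct
sum of interval modules \cite{Ga,RT}. The algebra $\Lambda$ is hereditary. So
every complex is isomorphic to its cohomology in the derived category, and the
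homotopy category of all complexes of projective modules is equivalent to the
derived category. Tensoring with the standard two-term projective bimodule
resolution of $\Lambda$ defines a dg functor from complexes of
$\Lambda$-modules to $\cP_r$. It replaces each complex by a quasi-isomorphic
one.

\section{Glossary of notation}

\noindent
\begin{tabular}{ll}
$a$ & least element of $S$\\
$\cA\gen{R,E}$ & $\cA$ with towers and one object adjoined, Def.~\ref{adjdef}\\
$\cA_i$, $\cA(S)$ & categories associated to $S$, Def.~\ref{maindef}\\
$f_i(K)$, $f(K)$ & length assigned to $K$, Eqn.~\eqref{feq}, \S\ref{specsec}\\
$\gen{K}_n$, $\lev_K$, $\ell$ & levels and lengths, Def.~\ref{levdef}\\
$k_I$, $\cP_r$ & intervals and complexes of projectives, \S\ref{intsec}\\
$O_b$ & spectrum of a singularity of type $A$, Eqn.~\eqref{bfkeq}\\
$\psi(s,n)$ & least value of $s\cdot w$ with $|w|\geq n$, Def.~\ref{psidef}\\
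$\rho(w)$ & the ratio $(a\cdot w)/|w|$, \S\ref{gapsec}\\
$s\cdot w$, $|w|$ & action and weight of a word, Def.~\ref{worddef}\\
$U_h$ & sum of the intervals of size at most $h$, Def.~\ref{udef}\\
$\rd{x}$ & $x$ rounded down into $S$, Eqn.~\eqref{admeq}
\end{tabular}

\end{document}
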